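\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,citecolor=black,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\tr}{\tilde{\rho}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dd}{div}

\begin{document}

\title{Asymptotic stability of 3D out-flowing compressible viscous fluid:
a short proof by two effective fluxes}
\author{Claude}
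\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the isentropic compressible Navier--Stokes equations outside the
unit ball of $\R^3$, with fluid leaving the domain through the sphere at a
small constant speed. Y.~Huang and S.~Nishibata proved in 2024 that the
spherically symmetric stationary flow is asymptotically stable under small
$H^3$ perturbations without symmetry. The purpose of this paper is to give a
shorter proof, which needs no tangential derivatives, no induction on normal
derivatives and no Stokes estimate. The highest derivatives of the density are
controlled by one damped transport inequality, used twice: first with the
usual effective viscous flux, whose coefficient is $2\mu+\lambda$, and then
with a second flux, whose coefficient is $3\mu+\lambda$. We also show that one
time-integrability clause in the original statement has to be read for the
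gradient of the perturbation.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega=\{x\in\R^3 : |x|>1\}$. The density $\rho>0$ and the velocity $u$
of an isentropic viscous gas in $\Omega$ obey
\begin{subequations}\label{ns}
\begin{gather}
\rho_t+\dd(\rho u)=0,\\
\rho(u_t+u\cdot\nabla u)+\nabla P(\rho)=Lu,
\qquad Lu:=\mu\Delta u+(\mu+\lambda)\nabla\dd u .
\end{gather}
\end{subequations}
Here $P(\rho)=K\rho^\gamma$ with $K>0$ and $\gamma\ge1$. The viscosities
satisfy $\mu>0$ and $2\mu+3\lambda\ge0$, so that $\mu+\lambda>0$. Given
constants $u_b<0$ and $\rho_+>0$, the outflow problem consists of \eqref{ns}
and the conditions
\begin{equation}\label{bdry}
u|_{\p\Omega}=u_b\,x,\qquad \lim_{|x|\to\infty}(\rho,u)=(\rho_+,0),\qquad
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{equation}
The initial data are required to be compatible with the boundary condition:
\begin{equation}\label{compa}
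u_0=u_b\,x,\qquad Lu_0-\rho_0u_0\cdot\nabla u_0-\nabla P(\rho_0)=0
\qquad\text{on }\p\Omega .
\end{equation}

\subsection{Spherically symmetric stationary solution}

The flow whose stability is in question was constructed by I.~Hashimoto and
A.~Matsumura \cite{HM21}; see also \cite{HNS}. We quote their result in the
form recorded in \cite[Theorem~1.1]{HM23}.

\begin{lemma}\label{lem:st}
If $|u_b|$ is small enough, then \eqref{ns} has a unique smooth, spherically
symmetric, stationary solution $(\tr,\tu)$ such that $\tu|_{\p\Omega}=u_bx$ and
\[
|\tr-\rho_+|\le C|u_b|^2|x|^{-4},\qquad |\tu|\le C|u_b||x|^{-2}.
\]
The constant $C$ does not depend on $u_b$.
\end{lemma}

An $H^3$ theory also needs bounds for higher derivatives. In
Appendix~\ref{app:st} we deduce from Lemma~\ref{lem:st} that
\begin{equation}\label{stder}
|\nabla^k(\tr,\tu)|\le C|u_b||x|^{-3}\qquad(1\le k\le5).
\end{equation}

\subsection{Main theorem}

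\begin{theorem}[Huang--Nishibata \cite{HN}]\label{thm:main}
There is $\ep=\ep(\rho_+,\mu,\lambda,\gamma,K)>0$ with the following property.
Suppose that \eqref{compa} holds and
\[
|u_b|+\|(\rho_0-\tr,u_0-\tu)\|_{H^3(\Omega)}\le\ep .
\]
Then \eqref{ns}--\eqref{bdry} has exactly one global solution such that
$\phi=\rho-\tr$ and $\psi=u-\tu$ satisfy
\begin{equation}\label{class}
\begin{aligned}
&\phi\in C^0([0,\infty);H^3(\Omega))\cap C^1([0,\infty);H^2(\Omega)),
&&\nabla\phi\in L^2(0,\infty;H^2(\Omega)),\\
&\psi\in C^0([0,\infty);H^3(\Omega))\cap C^1([0,\infty);H^1(\Omega)),
&&\nabla\psi\in L^2(0,\infty;H^3(\Omega)).
\end{aligned}
\end{equation}
Moreover,
\begin{equation}\label{cvg}
\lim_{t\to\infty}\ \sup_{x\in\Omega}|(\rho-\tr,u-\tu)(t,x)|=0 .
\end{equation}
\end{theorem}

\begin{remark}\label{rem:L2}
By \eqref{class}, $(\phi,\psi)\in L^2(0,T;H^3\times H^4)$ for every finite
$T$. The theorem as printed in \cite{HN} asserts this for $T=\infty$, although
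the time integral in the energy norm of that paper contains only derivatives
of $(\phi,\psi)$. The literal assertion is false:
Proposition~\ref{prop:counter} gives arbitrarily small admissible data for
which neither $\phi$ nor $\psi$ lies in $L^2(0,\infty;L^2(\Omega))$. We have
therefore stated the clause for the gradients, which is what the estimates of
\cite{HN} concern. As in those estimates, constants may depend on $\lambda$.
\end{remark}

\paragraph{Related results.}
A.~Matsumura and T.~Nishida \cite{MN83} proved the stability of a fluid at
rest in an exterior domain with the no-slip condition. Their method estimates
tangential derivatives first, and then recovers normal derivatives one at a
time from a damped equation for the density and from the Stokes system. For
outflow problems, stability was shown on the half line by S.~Kawashima,
S.~Nishibata and P.~Zhu \cite{KNZ}, on the half space by Y.~Kagei and
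S.~Kawashima \cite{KK}, and on a perturbed half space by M.~Suzuki and
K.~Z.~Zhang \cite{SZ}. Outside a ball, I.~Hashimoto, S.~Nishibata and
S.~Sugizaki \cite{HNS} treated small spherically symmetric perturbations.

The closest work is \cite{HN}, which contains the only earlier proof of
Theorem~\ref{thm:main} that we know. It follows the method of \cite{MN83}. A
relative energy inequality is followed by estimates for three orders of
angular derivatives in two spherical charts, and then by six rounds in which a
damping estimate alternates with a Stokes estimate. We keep the perturbation
variables and the testing with temporal derivatives from \cite{MN83,HN}. The
remaining steps are replaced by a plain $L^2$ identity and by
Lemmas~\ref{lem:flux} and~\ref{lem:damp} below.

Two older ideas enter these lemmas. The first is that the effective viscous
flux $(2\mu+\lambda)\dd u-P$ turns the continuity equation into a damped
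equation; see D.~Hoff \cite{Hoff}. A Dirichlet condition on $u$ supplies no
boundary condition for this flux. Other ways around that obstacle, designed for
weak solutions or for vacuum, are due to M.~Perepelitsa \cite{Per}, X.~Fan and
J.~Li \cite{FL}, and S.~Wang and X.~Zhong \cite{WZ1,WZ2}.

The second idea comes from the Cosserat eigenvalue problem. On a smooth bounded
domain, the essential spectrum of $\dd\Delta^{-1}\nabla$, with the Dirichlet
Laplacian, consists of the points $1$ and $1/2$. This is due to S.~G.~Mikhlin
\cite{Mik}; see \cite{CCDL} for an account. Our two fluxes correspond to these
two points, and the auxiliary function $w$ in the proof of
Lemma~\ref{lem:flux} is taken from M.~Crouzeix's proof \cite{Cro} of Mikhlin's
theorem. What we add is its use as a substitute for the tangential and normal
estimates. No spectral theory of this operator is invoked.

\paragraph{Outline of the paper.}
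Section~\ref{ssec:reform} rewrites the equations for $(\phi,\psi)$ and reduces
Theorem~\ref{thm:main} to an a-priori estimate. Sections~\ref{ssec:L2}
and~\ref{ssec:time} contain three energy identities. The main task is to bound
$\nabla^3\phi$. For this we use, in the units of Section~\ref{ssec:reform},
\[
G_1=(2\mu+\lambda)\dd\psi-\phi,\qquad G_2=(3\mu+\lambda)\dd\psi-\phi .
\]
Either flux writes the continuity equation as a damped transport equation for
$\phi$, with a multiple of that flux as source. Sections~\ref{ssec:flux}
and~\ref{ssec:damp} then proceed in two steps.
\begin{enumerate}
\item The momentum equation gives $\Delta G_1$ directly, with no boundary
condition. Damping with $G_1$ therefore controls $\nabla\Delta\phi$.
\item Once $\nabla\Delta\phi$ is controlled, the condition
$\psi|_{\p\Omega}=0$ gives an $H^2$ bound for $\nabla G_2$. Damping with $G_2$
then controls all of $\nabla^3\phi$.
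\end{enumerate}
The terms left over are of lower order and are removed by one interpolation.
The appendix proves three supporting facts, none of which is proved in
\cite{HN}: the bound \eqref{stder}, local existence, and the example of
Remark~\ref{rem:L2}. No result of \cite{HN} is used.

\paragraph{Notations.}
We write $\|\cdot\|_k$ for the norm of $H^k(\Omega)$, and $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\Omega)$.
The space $L^2(0,T;H^k(\Omega))$ is abbreviated to $L^2H^k$. We put $r=|x|$
and $A=\{1<|x|<2\}$. Constants $C$ depend only on
$(\rho_+,\mu,\lambda,\gamma,K)$, and never on $u_b$ or $T$.

\section{A-priori estimates}

\subsection{Reformulation and energy norm \texorpdfstring{$N(T)$}{N(T)}}
\label{ssec:reform}

Let $c=P'(\rho_+)^{1/2}$. Replace $(t,\rho,u,\mu,\lambda)$ by
$(ct,\rho/\rho_+,u/c,\mu/(c\rho_+),\lambda/(c\rho_+))$. This allows us to
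assume from now on that
\[
\rho_+=1,\qquad P'(\rho)=\rho^{\gamma-1}.
\]
Subtracting the stationary equations, we find that
$U=(\phi,\psi)=(\rho-\tr,u-\tu)$ solves
\begin{subequations}\label{LE}
\begin{gather}
\phi_t+u\cdot\nabla\phi+\dd\psi=f,\label{E0}\\
\psi_t-L\psi+\nabla\phi=g,\label{E1}\\
\psi|_{\p\Omega}=0,\qquad U|_{t=0}=U_0=(\phi_0,\psi_0),
\end{gather}
\end{subequations}
where $f=f(U)$ and $g=g(U)$ are
\begin{align*}
f&=(1-\rho)\dd\psi-\psi\cdot\nabla\tr-\phi\dd\tu,\\
g&=(\rho^{-1}-1)L\psi+(1-\rho^{\gamma-2})\nabla\phi-u\cdot\nabla\psi\\
&\qquad-\psi\cdot\nabla\tu+(\rho^{-1}-\tr^{-1})L\tu
-(\rho^{\gamma-2}-\tr^{\gamma-2})\nabla\tr .
\end{align*}
Condition \eqref{compa} becomes
\begin{equation}\label{compa2}
\psi_0\in H^1_0(\Omega),\qquad L\psi_0-\nabla\phi_0+g(U_0)\in H^1_0(\Omega).
\end{equation}
The solution space and the energy norm are
\begin{gather*}
X(T)=\big\{U\in C^0([0,T];H^3):\ U_t\in L^2H^2,\ \psi\in L^2H^4,\
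\psi|_{\p\Omega}=0\big\},\\
N(T)^2=\sup_{0\le t\le T}\|U\|_3^2+\int_0^T D^2\dif t,\qquad
D:=\|\nabla\phi\|_2+\|\nabla\psi\|_3+\|U_t\|_2 .
\end{gather*}
For a small solution in $X(T)$, the equations give $\phi_t\in C^0([0,T];H^2)$
and $\psi_t\in C^0([0,T];H^1_0)$. In particular \eqref{compa2} holds at every
time. Conversely, a solution in the class \eqref{class} belongs to $X(T)$ as
long as it is small, again by the equations.

\begin{lemma}\label{lem:local}
There are $C_*\ge2$ and $T_*,\delta_*>0$ with the following property. Let
$U_0\in H^3$ satisfy \eqref{compa2}, and let $T\le T_*$,
$C_*\|U_0\|_3\le R$ and $|u_b|+R\le\delta_*$. Then \eqref{LE} has exactly one
solution $U\in X(T)$ with $N(T)\le R$.
\end{lemma}

This is proved by a routine contraction argument in Appendix~\ref{app:local}.
The object of the present section is the following estimate.

\begin{theorem}\label{thm:apriori}
There are $\delta_0>0$ and $C_0\ge1$ such that every solution $U\in X(T)$ of
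\eqref{LE} with
\[
\delta:=|u_b|+\sup_{0\le t\le T}\|U\|_3\le\delta_0
\]
satisfies $N(T)\le C_0\|U_0\|_3$.
\end{theorem}

We first list the standard tools. Besides the usual product and composition
rules in $H^k$, we use
\begin{gather}
\|v\|_{L^6}\le C\|\nabla v\|\quad(v\in H^1),\qquad
\|v\|_{L^\infty}\le C\|\nabla v\|_1\quad(v\in H^2),\label{sob}\\
\sup_{0\le t\le T}\|v\|_2^2\le C\|v(0)\|_2^2
+C\int_0^T\big(\|v\|_3^2+\|v_t\|_1^2\big)\dif t .\label{trace}
\end{gather}
No boundary condition is required in these inequalities. For the first see
\cite[Section~II.6]{Galdi}, and the second follows from
$W^{1,6}\subset L^\infty$. The third follows by extension to $\R^3$, where
$\ddt\|v\|_{H^2}^2\le2\|v\|_{H^3}\|v_t\|_{H^1}$. Its right-hand side being
finite also implies $v\in C^0([0,T];H^2)$.

Next let $\cL$ be $\Delta$ or $L$, and let $k\in\{0,1,2\}$. By classical
elliptic regularity \cite{ADN}, $\cL$ is an isomorphism from
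$H^{k+2}(A)\cap H^1_0(A)$ onto $H^k(A)$, and so
\begin{equation}\label{ellA}
\|v\|_{H^{k+2}(A)}\le C\|\cL v\|_{H^k(A)}\qquad(v\in H_0^1(A)).
\end{equation}
For $v\in H^1(\Omega)$ it follows that
\begin{equation}\label{ell}
\|\nabla v\|_{k+1}\le C\big(\|\cL v\|_k+\|v\|_{H^{k+3/2}(\p\Omega)}
+\|\nabla v\|\big).
\end{equation}
Indeed, subtract a compactly supported lifting of the boundary value and split
$v$ by a cut-off function. Apply \eqref{ellA} to the inner part and the Fourier
transform to the outer part. By \eqref{sob} the cut-off errors are at most
$C\|v\|_{H^{k+1}(A)}\le C\|\nabla v\|_k$, and induction on $k$ gives
\eqref{ell}.

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Lemma~\ref{lem:local} and
Theorem~\ref{thm:apriori}]
Choose $\ep$ so that $R:=C_*C_0\ep\le\frac12\min(\delta_0,\delta_*)$. Suppose
that the solution is defined on $[0,nT_*]$, where $n\ge0$, and that
$\|U\|_3\le C_0\ep$ there. Lemma~\ref{lem:local} continues it to
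$[0,(n+1)T_*]$ with $\|U\|_3\le R$, and Theorem~\ref{thm:apriori} restores the
bound $C_0\ep$. Hence the solution is global and $N(\infty)\le C_0\|U_0\|_3$.
This gives \eqref{class}.

Suppose that a second solution agrees with $U$ up to a time $t_0\ge0$. Since
$\|U(t_0)\|_3\le R/2$, both solutions have energy norm at most $R$ on a short
interval starting at $t_0$. They agree there by Lemma~\ref{lem:local}, and
uniqueness follows.

Finally, $y=\|\nabla U\|_1^2$ satisfies $y+|y'|\le CD^2\in L^1(0,\infty)$.
Thus $y(t)\to0$, and \eqref{sob} yields \eqref{cvg}.
\end{proof}

From now on $\delta\le1$ is so small that $\frac12\le\rho,\tr\le2$. The next
lemma disposes of all terms in $f$ and $g$. It does not use the equations.

\begin{lemma}\label{lem:nl}
Let $|u_b|+\|U\|_3\le\delta$ and $|u_b|+\|U'\|_3\le\delta$. Then
\begin{gather}
\|f\|_3+\|g\|_2+\|g_t\|+\|u\cdot\nabla\phi\|_2
+\|(f,g,u\cdot\nabla\phi)\|_{L^{6/5}}\le C\delta D,\label{nl}\\
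\|f\|_2+\|g\|_1\le C\delta\|U\|_3,\label{nl2}\\
\|f(U)-f(U')\|_1+\|g(U)-g(U')\|
\le C\delta\big(\|\phi-\phi'\|_1+\|\psi-\psi'\|_2\big).\label{nl3}
\end{gather}
\end{lemma}

\begin{proof}
Each of $f$, $g$ and $u\cdot\nabla\phi$ is a linear combination of terms $aZ$
and $bY$ of the following kind.
\begin{itemize}
\item $a$ is one of $1-\rho$, $\rho^{-1}-1$, $1-\rho^{\gamma-2}$, $u^i$, and
$Z$ is a component of $\nabla U$ or $\nabla^2\psi$. In $f$, only components of
$\nabla\psi$ occur.
\item $b$ is a first or second derivative of $(\tr,\tu)$ times a smooth
function of $(\rho,\tr)$, and $Y$ is a component of $U$.
\end{itemize}
Since $r^{-2}\in L^2(\Omega)$ and $r^{-3}\in L^{3/2}(\Omega)$,
Lemma~\ref{lem:st} and \eqref{stder} give
\[
\|a\|_3+\|b\|_3+\|b\|_{L^{3/2}}\le C\delta,\qquad |a_t|+|b_t|\le C|U_t| .
\]
The product rule and H\"older's inequality now show that
\begin{align*}
\|aZ\|_k&\le C\delta\|Z\|_k\quad(k\le3),&
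\|bY\|_3&\le C\delta\big(\|Y\|_{L^\infty}+\|\nabla Y\|_2\big),\\
\|aZ\|_{L^{6/5}}&\le\|a\|_{L^3}\|Z\|,&
\|bY\|_{L^{6/5}}&\le\|b\|_{L^{3/2}}\|Y\|_{L^6},
\end{align*}
and that
\[
\|(aZ)_t\|+\|(bY)_t\|\le C\|U_t\|_{L^\infty}\|U\|_2+C\delta\|U_t\|_2
\le C\delta\|U_t\|_2 .
\]
Together with \eqref{sob}, these imply \eqref{nl} and \eqref{nl2}. For
\eqref{nl3}, use in addition $\|a-a'\|_1+\|b-b'\|_1\le C\|U-U'\|_1$ and the
rule $\|vw\|_k\le C\|v\|_1\|w\|_{k+1}$ for $k=0,1$.
\end{proof}

In the rest of this section, $U\in X(T)$ is a solution of \eqref{LE}. By
\eqref{E0} and \eqref{nl},
\begin{equation}\label{phit}
\|\phi_t+\dd\psi\|_2\le C\delta D .
\end{equation}
We set $Q(v)=\mu\|\nabla v\|^2+(\mu+\lambda)\|\dd v\|^2$ and
\[
M_0=\|U_0\|_3^2+\delta\int_0^TD^2\dif t,\qquad
M_1=M_0+\int_0^T\big(\|\nabla\psi\|_2^2+\|\psi_t\|_1^2\big)\dif t .
\]
The additional terms in $M_1$ have one derivative fewer than the corresponding
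terms in $D$.

\subsection{\texorpdfstring{$L^2$}{L2}-estimate}\label{ssec:L2}

\begin{lemma}\label{lem:L2}
We have
$\displaystyle\sup_{0\le t\le T}\|U\|^2+\int_0^T\|\nabla\psi\|^2\dif t\le CM_0$.
\end{lemma}

\begin{proof}
Test \eqref{E0} with $\phi$ and \eqref{E1} with $\psi$. The coupling terms
cancel because $\psi|_{\p\Omega}=0$. By \eqref{nl} and \eqref{sob},
\[
\frac12\ddt\|U\|^2+Q(\psi)
=\langle f-u\cdot\nabla\phi,\phi\rangle+\langle g,\psi\rangle
\le C\delta D\|U\|_{L^6}\le C\delta D^2 .
\]
Integration in time proves the lemma.
\end{proof}

\subsection{Estimates for temporal derivatives}\label{ssec:time}

\begin{lemma}\label{lem:time}
We have $\displaystyle\int_0^T\|\psi_t\|^2\dif t\le CM_0$ and
$\displaystyle\int_0^T\|\psi_t\|_2^2\dif t\le CM_1$.
\end{lemma}

\begin{proof}
Testing \eqref{E1} with $\psi_t$ and using \eqref{nl} and \eqref{phit}, we get
\[
\ddt\Big(\frac12Q(\psi)-\langle\phi,\dd\psi\rangle\Big)+\|\psi_t\|^2
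=\langle g,\psi_t\rangle-\langle\phi_t,\dd\psi\rangle
\le\|\dd\psi\|^2+C\delta D^2 .
\]
The expression in parentheses is at least $-C\|\phi\|^2$. Hence the first
bound follows from Lemma~\ref{lem:L2}.

The function $v=\psi_t$ belongs to $L^2(0,T;H^2\cap H^1_0)$ and solves
$v_t-Lv=g_t-\nabla\phi_t$. In particular $v_t\in L^2(0,T;L^2)$, so we may test
with $-Lv$. By \eqref{nl} and \eqref{phit},
\[
\ddt Q(v)+\|Lv\|^2\le\|g_t-\nabla\phi_t\|^2
\le C\|\nabla\psi\|_1^2+C\delta D^2 .
\]
Also $\|v(0)\|_1\le C\|U_0\|_3$ by \eqref{E1} and \eqref{nl2}. Thus
$\int_0^T\|Lv\|^2\dif t\le CM_1$. The second bound follows, since \eqref{ell}
gives $\|v\|_2\le C(\|Lv\|+\|v\|_1)$.
\end{proof}

We may now treat \eqref{E1} as a stationary equation with a controlled source:
\begin{equation}\label{F}
L\psi=\nabla\phi+F,\qquad F:=\psi_t-g,\qquad\int_0^T\|F\|_2^2\dif t\le CM_1 .
\end{equation}

\subsection{Estimates for the two effective fluxes}\label{ssec:flux}

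Time plays no role in this subsection. Put
\[
\nu_1=2\mu+\lambda,\qquad\nu_2=3\mu+\lambda,\qquad G_j=\nu_j\dd\psi-\phi .
\]

\begin{lemma}\label{lem:flux}
Let $\phi\in H^3(\Omega)$ and $\psi\in H^4(\Omega)$ satisfy
$\psi|_{\p\Omega}=0$ and $L\psi=\nabla\phi+F$. Then
\begin{gather}
\Delta G_1=\dd F,\label{G1}\\
\|\nabla G_2\|_2\le C\Lambda,\qquad
\Lambda:=\|\nabla\Delta\phi\|+\|F\|_2+\|\nabla\psi\|_2 .\label{G2}
\end{gather}
\end{lemma}

\begin{proof}
Identity \eqref{G1} is the divergence of the equation. To prove \eqref{G2},
set $q=\phi-(\mu+\lambda)\dd\psi$. Then
\[
\mu\Delta\psi=\nabla q+F,\qquad G_2=2\mu\dd\psi-q .
\]
The equation gives $\|\nabla\phi\|_1\le C\Lambda$, whence
$\|\Delta\phi\|_1\le C\Lambda$. Then \eqref{G1} gives
$\|\Delta\dd\psi\|_1\le C\Lambda$. Therefore
\begin{equation}\label{easy}
\|\nabla q\|_1+\|\Delta q\|_1+\|\nabla G_2\|+\|\Delta G_2\|_1\le C\Lambda .
\end{equation}
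By \eqref{ell} with $\cL=\Delta$ and $k=1$, it remains to show that
$\|G_2\|_{H^{5/2}(\p\Omega)}\le C\Lambda$.

In the shell $A$, write $q=q_0+h$, where $q_0\in H^1_0(A)$ solves
$\Delta q_0=\Delta q$. Thus $h\in H^3(A)$ is harmonic and equals $q$ on
$\p\Omega$. By \eqref{ellA}, \eqref{easy} and \eqref{sob},
\begin{equation}\label{loc}
\|q_0\|_{H^3(A)}+\|h\|_{H^2(A)}+\|\psi\|_{H^3(A)}\le C\Lambda .
\end{equation}
Fix $\zeta\in C_c^\infty(\{|x|<2\})$ with $\zeta=r-1$ near $\p\Omega$.
Following Crouzeix \cite{Cro}, consider
\[
w=2\mu\,\nabla\zeta\cdot\psi-\zeta h\ \in H^1_0(A).
\]
In $\Delta w$, the term $2\mu\nabla\zeta\cdot\Delta\psi$ contains
$2\nabla\zeta\cdot\nabla h$, and this cancels against $-\Delta(\zeta h)$. What
remains is
\[
\Delta w=2\nabla\zeta\cdot(F+\nabla q_0)+4\mu\,\nabla^2\zeta:\nabla\psi
+2\mu\,\nabla\Delta\zeta\cdot\psi-h\,\Delta\zeta .
\]
By \eqref{loc}, the right-hand side has norm at most $C\Lambda$ in $H^2(A)$.
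Hence $\|w\|_{H^4(A)}\le C\Lambda$ by \eqref{ellA}.

On $\p\Omega$ we have $\zeta=0$, $\nabla\zeta=x$ and $\psi=0$. The last of
these implies $\dd\psi=x\cdot\p_r\psi$ there. Consequently
\[
\p_rw=2\mu\dd\psi-q=G_2\qquad\text{on }\p\Omega .
\]
The trace theorem gives
$\|G_2\|_{H^{5/2}(\p\Omega)}\le C\|w\|_{H^4(A)}\le C\Lambda$, as required.
\end{proof}

\subsection{Damping estimates for
\texorpdfstring{$\nabla^3\phi$}{third derivatives of the density}}
\label{ssec:damp}

The sign of $u_b$ enters the evolution problem only through the following
inequality.

\begin{lemma}\label{lem:tr}
Let $v\in C^0([0,T];H^3)$ satisfy $v\cdot x<0$ on $\p\Omega$. Suppose that
$z\in C^0([0,T];L^2)$ and $z_t+v\cdot\nabla z=\sigma\in L^2(0,T;L^2)$ in the
sense of distributions. Then, for $0\le t\le T$,
\[
\|z(t)\|^2\le\|z(0)\|^2
+\int_0^t\!\!\int_\Omega\big(2\sigma z+z^2\dd v\big)\dif x\dif s .
\]
\end{lemma}

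\begin{proof}
Let $\chi$ be a smooth nondecreasing function of $r$, equal to $0$ for
$r\le1+\eta$ and to $1$ for $r\ge1+2\eta$. Mollify the equation in $x$ and test
it with $\chi$ times the mollified $z$. Since $v$ is Lipschitz in $x$, the
commutator of $v\cdot\nabla$ with the mollifier, applied to $z$, tends to zero
in $L^2$ (Friedrichs' lemma; see \cite[Lemma~II.1]{DL}). In the limit,
\[
\ddt\int_\Omega\chi z^2\dif x
=\int_\Omega\chi\big(2\sigma z+z^2\dd v\big)\dif x
+\int_\Omega z^2\,v\cdot\nabla\chi\dif x .
\]
For small $\eta$ the last integral is nonpositive. Integrate in time and let
$\eta\to0$.
\end{proof}

\begin{lemma}\label{lem:damp}
We have $\displaystyle\sup_{0\le t\le T}\|\nabla^3\phi\|^2
+\int_0^T\|\nabla^3\phi\|^2\dif t\le CM_1$.
\end{lemma}

\begin{proof}
For $j=1,2$, substitute $\dd\psi=(\phi+G_j)/\nu_j$ in \eqref{E0}. Apply a
homogeneous third-order differential operator $\cP$ with constant
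coefficients. Then $z=\cP\phi$ satisfies
\[
z_t+u\cdot\nabla z+\nu_j^{-1}z
=-\nu_j^{-1}\cP G_j+\cP f-[\cP,u\cdot\nabla]\phi .
\]
The commutator consists of products $\nabla^ku\,\nabla^{4-k}\phi$ with
$k=1,2,3$. Its $L^2$ norm is at most
$C\|u\|_3\|\nabla\phi\|_2\le C\delta D$. Moreover $\|\cP f\|\le C\delta D$,
$\|\dd u\|_{L^\infty}\le C\delta$ and $\|z\|\le CD$. Lemma~\ref{lem:tr} and
Young's inequality therefore give
\begin{equation}\label{damp}
\sup_{0\le t\le T}\|\cP\phi\|^2+\int_0^T\|\cP\phi\|^2\dif t
\le CM_0+C\int_0^T\|\cP G_j\|^2\dif t .
\end{equation}

First take $j=1$ and $\cP=\p_{x_i}\Delta$ for $i=1,2,3$. By \eqref{G1} we have
$\cP G_1=\p_{x_i}\dd F$, so \eqref{damp} and \eqref{F} yield
\[
\int_0^T\|\nabla\Delta\phi\|^2\dif t\le CM_1 .
\]
It now follows from \eqref{G2} and \eqref{F} that
$\int_0^T\|\nabla G_2\|_2^2\dif t\le CM_1$. Taking $j=2$ and $\cP=\p_x^\alpha$
with $|\alpha|=3$ in \eqref{damp} completes the proof.
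\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apriori}]
From \eqref{F}, \eqref{ell} and \eqref{phit} we have
\begin{align*}
\|\nabla\phi\|_1&\le C\big(\|\nabla\psi\|_2+\|F\|_1\big),\\
\|\nabla\psi\|_3&\le C\big(\|\nabla\phi\|_2+\|F\|_2+\|\nabla\psi\|\big),\\
\|\phi_t\|_2&\le C\big(\|\nabla\psi\|_2+\delta D\big).
\end{align*}
Together with Lemmas~\ref{lem:time} and~\ref{lem:damp}, these show that
$\int_0^TD^2\dif t\le CM_1$. Lemmas~\ref{lem:L2} and~\ref{lem:damp} bound
$\sup_t\|\phi\|_3^2$ and $\sup_t\|\psi\|^2$ by $CM_1$. Inequality
\eqref{trace} with $v=\nabla\psi$ does the same for
$\sup_t\|\nabla\psi\|_2^2$. Hence
\[
N(T)^2\le CM_1 .
\]
For every $\eta>0$, interpolation gives
\[
\|\nabla\psi\|_2^2+\|\psi_t\|_1^2
\le\eta D^2+C_\eta\big(\|\nabla\psi\|^2+\|\psi_t\|^2\big).
\]
By Lemmas~\ref{lem:L2} and~\ref{lem:time}, it follows that
$M_1\le\eta N(T)^2+C_\eta M_0$. Fixing $\eta$ small, we arrive at
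\[
N(T)^2\le CM_0\le C\|U_0\|_3^2+C\delta N(T)^2 .
\]
For $\delta_0$ small, the last term is absorbed by the left-hand side.
\end{proof}

\appendix
\section{Appendix}

We keep the normalization of Section~\ref{ssec:reform}.

\subsection{Derivatives of the stationary solution}\label{app:st}

\begin{proof}[Proof of \eqref{stder}]
Put $v(r)=1/\tr$ and $m=\tr|_{r=1}\,|u_b|$. The continuity equation gives
$\tu=-mv\,x/r^3$. Hence $\dd\tu=-mv'/r^2$ and $L\tu=\nu_1\nabla\dd\tu$, and the
momentum equation reads
\[
\nu_1m\,v''=Bv'+2m^2vr^{-3},\qquad
B:=r^2v^{-\gamma-1}+2\nu_1mr^{-1}-m^2r^{-2}.
\]
For small $|u_b|$, Lemma~\ref{lem:st} gives $\frac12\le v\le2$ and
$B\ge r^2/C$. We claim that $|v^{(k)}|\le C_km^2r^{-5}$ for all $k\ge1$. This
implies \eqref{stder}.

Assume the claim for all orders from $1$ to $k-1$; for $k=1$ nothing is
assumed. Differentiating $k-1$ times, we see that $y=v^{(k)}$ solves
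\[
\nu_1m\,y'=By+J,\qquad
J=\sum_{i=1}^{k-1}\binom{k-1}{i}B^{(i)}v^{(k-i)}+2m^2(vr^{-3})^{(k-1)} .
\]
By the induction hypothesis, $|B^{(i)}|\le Cr^2$ for $i\le k-1$, and so
$|J|\le Cm^2r^{-3}$. Let $E(r)=\int_1^rB/(\nu_1m)\dif s$. One solution of the
equation for $y$ is
\[
y_*(r)=-\int_r^\infty\frac{J(s)}{B(s)}\,E'(s)e^{E(r)-E(s)}\dif s,\qquad
|y_*(r)|\le\sup_{s\ge r}\Big|\frac{J(s)}{B(s)}\Big|\le Cm^2r^{-5}.
\]
The difference $y-y_*$ is a constant multiple of $e^{E}$. The constant is zero
because the primitive $v^{(k-1)}$ of $y$ is bounded. This proves the claim.
\end{proof}

\subsection{Local existence}\label{app:local}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
We use the usual splitting into a transport problem and a parabolic problem.
Throughout, $T\le1$, and $\delta:=|u_b|+R$ is small.

\emph{Transport problem.} Let $v$ be as in Lemma~\ref{lem:tr}, with
$\|v\|_3\le1$. For $\phi_0\in H^3$ and $\sigma\in L^2H^3$, the equation
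$\phi_t+v\cdot\nabla\phi=\sigma$ has a solution $\phi\in C^0([0,T];H^3)$ with
$\phi(0)=\phi_0$. On $\R^3$ this is \cite[Theorem~3.19]{BCD}. On $\Omega$, we
extend $v$, $\phi_0$ and $\sigma$ to $\R^3$ and restrict the solution.
Lemma~\ref{lem:tr}, applied to the derivatives of $\phi$, and Gronwall's
inequality give
\begin{equation}\label{T}
\sup_t\|\phi\|_k\le C\big(\|\phi_0\|_k+T^{1/2}\|\sigma\|_{L^2H^k}\big),
\qquad k=1,3 .
\end{equation}
In particular the solution is unique.

\emph{Parabolic problem.} The operator $-L$ with domain $H^2\cap H^1_0$ is
nonnegative and self-adjoint in $L^2$, with form domain $H^1_0$. By the
spectral theorem and \eqref{ell}, the Dirichlet problem for $\psi_t-L\psi=J$
with $\psi(0)=\psi_0\in H^1_0$ and $J\in L^2H^0$ has a unique solution
$\psi\in L^2H^2$ with $\psi_t\in L^2H^0$, and
\begin{equation}\label{P1}
\sup_t\|\psi\|_1+\|\psi\|_{L^2H^2}\le C\big(\|\psi_0\|_1+\|J\|_{L^2H^0}\big).
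\end{equation}
Suppose in addition that $\psi_0\in H^3$, $J\in L^2H^2$, $J_t\in L^2H^0$ and
$\psi_1:=L\psi_0+J(0)\in H^1_0$. Then $\psi_t$ is the solution with data
$(\psi_1,J_t)$, as one sees by integrating that solution in time. From
\eqref{P1}, \eqref{ell} and \eqref{trace} we obtain
\begin{multline}\label{P2}
\sup_t\|\psi\|_3+\|\psi\|_{L^2H^4}+\|\psi_t\|_{L^2H^2}\\
\le C\big(\|\psi_0\|_3+\|\psi_1\|_1+\|J\|_{L^2H^2}+\|J_t\|_{L^2H^0}\big).
\end{multline}

\emph{Fixed point.} Let $\cS$ be the set of $V=(\bar\phi,\bar\psi)$ with
$V(0)=U_0$ and energy norm at most $R$ that satisfy the conditions defining
$X(T)$, except that $\bar\phi$ need only lie in $L^\infty(0,T;H^3)$. By weak
compactness and \eqref{trace}, $\cS$ is complete for the distance given by
\[
[V]=\sup_t\|V\|_1+\|\bar\psi\|_{L^2H^2}.
\]
It is nonempty if $C_*$ is large. Indeed, extend $g(U_0)-\nabla\phi_0$ to
$J_0\in H^1(\R^3)$, and let $\psi$ solve the parabolic problem with
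$J=e^{t\Delta}J_0$. Then $(\phi_0,\psi)\in\cS$ by \eqref{compa2}, \eqref{nl2}
and \eqref{P2}.

For $V\in\cS$, define $U=(\phi,\psi)\in X(T)$ with $U(0)=U_0$ by solving, in
this order,
\[
\phi_t+(\tu+\bar\psi)\cdot\nabla\phi=f(V)-\dd\bar\psi,\qquad
\psi_t-L\psi=g(V)-\nabla\phi .
\]
By \eqref{T} and \eqref{nl}, $\sup_t\|\phi\|_3\le C(\|U_0\|_3+T^{1/2}R)$. The
first equation and \eqref{nl2} then give $\|\phi_t\|_2\le CR$, so that
\[
\|\nabla\phi\|_{L^2H^2}+\|\phi_t\|_{L^2H^2}\le CT^{1/2}R .
\]
Thanks to \eqref{compa2}, estimate \eqref{P2} applies to the second equation.
Using \eqref{nl} and \eqref{nl2} again, we find that the energy norm of $U$ is
at most
\[
C\|U_0\|_3+C(T^{1/2}+\delta)R .
\]

Let $U'$ be the image of another element $V'$ of $\cS$. Then $\phi-\phi'$
solves the transport equation with velocity $\tu+\bar\psi$, zero initial value
and source
\[
f(V)-f(V')-\dd(\bar\psi-\bar\psi')-(\bar\psi-\bar\psi')\cdot\nabla\phi' .
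\]
By \eqref{nl3}, this source has norm at most $C[V-V']$ in $L^2H^1$. Hence
\eqref{T} with $k=1$, followed by \eqref{P1} and \eqref{nl3}, gives
\[
[U-U']\le C(T^{1/2}+\delta)[V-V'] .
\]
Choose $C_*$ large, and then $T_*$ and $\delta_*$ small. The map $V\mapsto U$
is then a contraction of $\cS$. Its fixed points are exactly the solutions of
\eqref{LE} in $X(T)$ with $N(T)\le R$.
\end{proof}

\subsection{Time integrability of the undifferentiated perturbation}

The following proposition justifies Remark~\ref{rem:L2}. It is not used in the
proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:counter}
Let $|u_b|<\ep$. There are data satisfying \eqref{compa}, with $\|U_0\|_3$
arbitrarily small, for which the solution of Theorem~\ref{thm:main} satisfies
\[
\int_0^\infty\|\phi\|^2\dif t=\int_0^\infty\|\psi\|^2\dif t=\infty .
\]
\end{proposition}

\begin{proof}
Take $\omega\in C_c^\infty(A)$ with $\|\omega\|=1$, and put
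$\omega_j(x)=2^{-3j/2}\omega(2^{-j}x)$ for $j\ge1$. These functions have
disjoint supports, and
\[
\|\omega_j\|=1,\qquad\|\omega_j\|_3\le C,\qquad
\|\nabla\omega_j\|+\|\omega_j\|_{L^6}\le C2^{-j}.
\]
For small $\eta>0$, let $\phi_0=\eta\sum_{j\ge1}j^{-1}\omega_j$ and
$\psi_0=(\phi_0,0,0)$. Then $\|U_0\|_3\le C\eta$. Condition \eqref{compa} holds
because $U_0$ vanishes near $\p\Omega$.

Let $y$ be $\phi$ or the first component of $\psi$. Test its equation with
$\omega_j$, and move one derivative onto $\omega_j$ in the terms $\dd\psi$,
$L\psi$ and $\nabla\phi$. By \eqref{nl},
\[
\Big|\ddt\langle y,\omega_j\rangle\Big|\le C2^{-j}\big(\|U\|_1+D\big).
\]
Since $N(\infty)\le C$, it follows that
\[
\|y(t)\|\ge\langle y(t),\omega_j\rangle\ge\frac{\eta}{j}-C2^{-j}(1+t).
\]
For large $j$ the right-hand side is at least $\eta/(2j)$ on $[0,2^{j/2}]$.
Therefore $\int_0^\infty\|y\|^2\dif t\ge2^{j/2}\eta^2/(4j^2)$, and this tends
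to infinity with $j$.
\end{proof}

\end{document}
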